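\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p^\times}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Gaussian laws in arithmetic progressions]{Gaussian laws for $GL(N)$ coefficients in arithmetic progressions: polynomial ranges and sharp cut-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

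\begin{abstract}
Smooth sums of length $X$ of $GL(N)$ Fourier coefficients, or of the divisor function $d_N$, over residue classes modulo a prime $p$ are known to be Gaussian when $X=p^{N-o(1)}$. We obtain Gaussian laws for $X=p^{N-\delta}$ with any fixed $0<\delta<1/4$, where only finitely many moments are known. Every cusp form of level $1$ satisfies a central limit theorem once its Euler factors at almost any set of small primes are removed, and $d_N$ itself is Gaussian up to an error $N^{-1/3+o(1)}$. Under the Riemann Hypothesis for Dirichlet $L$-functions, we also prove a central limit theorem for $d_N$ with a sharp cut-off, for every $N\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The error term in the distribution of an arithmetic function among the residue classes of a large prime $p$ is often expected to be Gaussian. For sums of length $X$, this was proved by \'E.~Fouvry, S.~Ganguly, E.~Kowalski and P.~Michel \cite{FGKM} for the divisor function and for holomorphic cusp forms. E.~Kowalski and G.~Ricotta \cite{KR} proved it for $d_N$ and for cusp forms on $GL(N)$. Both works need a smooth weight and $X=p^{N-o(1)}$.

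Two problems are raised in \cite{KR}. The first is to treat $X=p^{N-\delta}$ with $\delta>0$ fixed. There the variance is known for $\delta<1$ (see \cite{Ng} for $d_N$), but the method of \cite{KR} gives only the moments of order less than $1/\delta$. Lattice points in thin annuli \cite{HR} and character sums over moving intervals meet the same obstruction, as A.~Harper explains in \cite{Ha}. The second problem is to remove the smooth weight, which S.~Lester and N.~Yesha \cite{LY} did for $N=2$. We know of no earlier central limit theorem with $\delta$ fixed, or with a sharp cut-off and $N\geq3$.

We make progress on both problems. For the first, the new point is that the Euler product provides many symmetries which change the error term only slightly. In their presence, four moments suffice.

\subsection{Statement of the results}

Let $N\geq2$. Let $\Sc$ be the space of smooth functions $w:\R_+^\ast\to\R$ such that $x^jw^{(j)}(x)\ll_{j,A}\min(x^A,x^{-A})$ for all $j,A\geq 0$. For an arithmetic function $\lambda$, a weight $w$ and $a\in\Fp$, put
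\[
E_\lambda(w;X,p,a)=\Big(\frac pX\Big)^{1/2}\Bigg(\sum_{n\equiv a\bmod p}\lambda(n)w\Big(\frac nX\Big)-\frac1{p-1}\sum_{p\nmid n}\lambda(n)w\Big(\frac nX\Big)\Bigg).
\]
This is the error term of \cite{KR}, centred at its exact mean. We regard it as a random variable for the uniform measure on $\Fp$. Throughout,
\[
Y=p^N/X.
\]
We call $X=X(p)$ \emph{admissible} if $Y\to+\infty$ and $Y\leq p^{\delta}$ for some fixed $\delta<1/4$.

\subsubsection{The case of $GL(N)$ Maass cusp forms}

Let $f$ be a Hecke--Maass cusp form of level $1$ on $GL(N)$, with Hecke eigenvalues $a_f(n)$. Let $C_f>0$ be the residue of $\sum|a_f(n)|^2n^{-s}$ at $s=1$. For squarefree $r$, set
\[
a_{f,r}(n)=a_f(n)\,\delta_{(n,r)=1},\qquad
\kappa_r=\prod_{\ell\mid r}\Big(\sum_{j\geq0}\frac{|a_f(\ell^j)|^2}{\ell^j}\Big)^{-1}.
\]
The Dirichlet series of $a_{f,r}$ is $L(f,s)$ without its Euler factors at the primes $\ell\mid r$. Let $\mathcal D(y)$ be the set of divisors of $\prod_{\ell\leq y}\ell$.

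\begin{theoint}[Central limit theorem in a polynomial range]\label{thA}
Let $w\in\Sc$ be non-zero and let $X$ be admissible. If $y(p)\to+\infty$ slowly enough, there are sets $\mathcal R_p\subset\mathcal D(y(p))$ with $|\mathcal R_p|\sim|\mathcal D(y(p))|$ such that, for every choice of $r_p\in\mathcal R_p$, the random variables
\[
\frac{E_{a_{f,r_p}}(w;X,p,\ast)}{\|w\|_2\,(C_f\kappa_{r_p})^{1/2}}
\]
converge in law as $p\to+\infty$. The limit is a standard real Gaussian if $f$ is self-dual, and a standard complex Gaussian otherwise.
\end{theoint}

\subsubsection{The case of the multiple divisor functions}

Here no Euler factor is removed. For a real random variable $Z$, let $\dist(Z)$ be its Wasserstein distance to a standard Gaussian $G$, namely the supremum of $|\Av h(Z)-\Ex h(G)|$ over $1$-Lipschitz functions $h$. Define
\[
C_N=\frac1{(N^2-1)!}\prod_\ell\Big(1-\frac1\ell\Big)^{N^2}\sum_{j\geq0}\frac{d_N(\ell^j)^2}{\ell^j},\qquad
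Z_N(w)=\frac{E_{d_N}(w;X,p,\ast)}{\|w\|_2\,(C_N\log^{N^2-1}Y)^{1/2}}.
\]

\begin{theoint}[Normal approximation for $d_N$]\label{thB}
Let $w\in\Sc$ be non-zero. For every $N\geq2$ and every admissible $X$,
\[
\limsup_{p\to+\infty}\ \dist(Z_N(w))\ll_w\frac{(\log N)^{1/6}}{N^{1/3}}.
\]
The implied constant depends only on $w$.
\end{theoint}

In particular, for fixed $0<\delta<1/4$, the central limit theorem holds at $X=p^{N-\delta}$ when $N$ tends to infinity slowly with $p$.

Now let $\one$ be the characteristic function of $]0,1]$. By GRH we mean the Riemann Hypothesis for Dirichlet $L$-functions. A proof has recently been announced (see \cite{Al,Li}). We have not checked it, and we keep GRH as a hypothesis.

\begin{theoint}[Sharp cut-off]\label{thC}
Assume GRH. Let $N\geq3$, and let $X$ be admissible with
\[
\log Y\geq(\log p)^\beta\quad\text{for some fixed }\ \beta>\frac{N^2+4}{2N^2-2}.
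\]
\begin{itemize}
\item If $Y=p^{o(1)}$, then $Z_N(\one)$ converges in law to a standard real Gaussian.
\item In all cases $\limsup_p\dist(Z_N(\one))\leq\epsilon_N$, where $\epsilon_N$ depends only on $N$ and tends to $0$ as $N\to+\infty$.
\end{itemize}
\end{theoint}

The threshold for $\beta$ is $13/16$ for $N=3$ and decreases to $1/2$. There is no average over $X$ or $p$.

\begin{remark}
(1) These results do not settle the first problem completely. The exact central limit theorem for one unmodified $f$, or one $d_N$, with $\delta$ fixed remains open. In Theorem~\ref{thA} we cannot show that $r=1$ is allowed. Theorem~\ref{thC} covers neither cusp forms nor very slowly growing $Y$.

(2) Four moments alone imply much less than Theorems~\ref{thA} and~\ref{thB}. For example, quadratic Weyl sums have a Gaussian fourth moment and a non-Gaussian limit law \cite{CM}.
\end{remark}

\subsection{Strategy of the proof}

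As in \cite{FGKM,KR}, the functional equation turns the error term into a sum of about $Y$ hyper-Kloosterman sums. For $Y\leq p^\delta$ with $\delta<1/4$, this gives the joint moments, up to order four, of all its dilates in $a$ and in $X$. Their covariance is an Euler product.

We read off from this product a large family of measure-preserving maps with correlation close to $1$. For a cusp form, they insert or delete one prime in $r$. For $d_N$, they multiply $a$ by a ratio of two neighbouring primes of size about $N^{2/3}$. The error term is an approximate eigenfunction of the discrete Laplacian built from these maps, and its squared gradient is nearly constant by the fourth moment computation. C.~Stein's method of exchangeable pairs \cite{St} then shows that it is nearly Gaussian.

This last step is a discrete form of E.~Meckes's argument for Laplace eigenfunctions \cite{Me}. Changing one prime at a time in Stein's method was used for random multiplicative functions by S.~Chatterjee and K.~Soundararajan \cite{CS}. Theorem~\ref{thA} is also close in spirit to the theorems on typical projections of V.~Sudakov \cite{Su} and of P.~Diaconis and D.~Freedman \cite{DF}.

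For Theorem~\ref{thC}, we show that the high frequencies of the cut-off carry a smaller power of the logarithm than the variance. We bound them with shifted moments of $L$-functions, following B.~Szab\'o \cite{Sz}.

\subsection{Organisation of the paper}

Sections~\ref{s2} to~\ref{s5} collect the analytic and algebraic inputs, and Section~\ref{s6} combines them to compute four moments. Section~\ref{s7} contains the probabilistic criterion. Theorem~\ref{thA} is proved in Section~\ref{s8}, and Theorems~\ref{thB} and~\ref{thC} in Section~\ref{s9}. Appendix~\ref{sA} treats a Dirichlet series needed in Section~\ref{s5}.

\medskip\noindent\textbf{Notations.}
The letters $p$ and $\ell$ denote primes, and $e(x)=e^{2i\pi x}$. We write $\Av$ for the average over a finite set and $\Ex$ for the expectation of auxiliary random variables. The Mellin transform is $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx$. For $w\in\Sc$ it is entire and decays rapidly in vertical strips. A standard complex Gaussian is rotation invariant with $\Ex|G|^2=1$. Implied constants may depend on $N$, $f$, $w$ and other fixed data, except in Section~\ref{s91}.

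\section{Quick review of the $L$-functions}\label{s2}

From now on $\lambda$ is either $a_f$ or $d_N$. We put $(C_\lambda,b)=(C_f,0)$ in the first case and $(C_\lambda,b)=(C_N,N^2-1)$ in the second. The function $\lambda$ is real unless it comes from a form which is not self-dual. For $\Re s>1$ we have, with absolute convergence,
\[
\sum_{n\geq1}\frac{\lambda(n)}{n^s}=\prod_\ell\Pi_\ell(\ell^{1/2-s})^{-1},\qquad
\Pi_\ell(z)=\prod_{j=1}^N\Big(1-\frac{\alpha_{j,\ell}\,z}{\sqrt\ell}\Big).
\]
By \cite{LRS}, $|\alpha_{j,\ell}|\leq\ell^{\theta_0}$ with $\theta_0=1/2-1/(N^2+1)$. We fix $\theta$ with $\theta_0<\theta<1/2$, so that $\lambda(n)\ll n^\theta$.

Let $\chi$ be a non-trivial character modulo $p$, with $\chi(-1)=(-1)^\fa$ and $\fa\in\{0,1\}$. Let $\varepsilon(\chi)=p^{-1/2}\sum_x\chi(x)e(x/p)$. The series $L(s,\lambda\chi)=\sum\lambda(n)\chi(n)n^{-s}$ continues to an entire function, of polynomial growth in vertical strips, and \cite{GJ}
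\begin{equation}\label{fe}
L(s,\lambda\chi)=\varepsilon(\chi)^Np^{N(1/2-s)}\mathcal G_\fa(s)L(1-s,\overline{\lambda\chi}).
\end{equation}
Here $\mathcal G_\fa$ depends only on $\lambda$ and $\fa$. Up to a constant of modulus $1$, it equals
\[
\prod_{j=1}^N\frac{\Gamma_\R(1-s+\overline{\mu_{j,\fa}})}{\Gamma_\R(s+\mu_{j,\fa})},\qquad\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2),
\]
with $\Re\mu_{j,\fa}\geq-\theta_0$ by \cite{LRS,MS}. Thus $\mathcal G_\fa$ is holomorphic for $\Re s\leq1-\theta$ and has modulus $1$ on the critical line. For $d_N$ we have $\alpha_{j,\ell}=1$ and $\mu_{j,\fa}=\fa$.

We attach to $\lambda$ and to a non-zero $w\in\Sc$ a family of independent random variables. For each prime $\ell$, let $\vartheta_\ell\in[-\pi,\pi]$ have density
\begin{equation}\label{density}
\frac{\kappa_\ell}{2\pi}|\Pi_\ell(e^{it})|^{-2},\qquad\kappa_\ell=\Big(\sum_{j\geq0}\frac{|\lambda(\ell^j)|^2}{\ell^j}\Big)^{-1}.
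\end{equation}
Let $\tau\in\R$ have density $|\widetilde w(1/2+it)|^2/(2\pi\|w\|_2^2)$. It is symmetric, and all its moments are finite. For a positive rational $\gamma=\prod\ell^{v_\ell}$ and for $x>0$, put
\[
\rho(\gamma)=\prod_\ell\Ex\, e^{iv_\ell\vartheta_\ell},\qquad\rho_\infty(x)=\Ex\,x^{i\tau}.
\]
Since $\Pi_\ell(z)^{-1}=\sum_j\lambda(\ell^j)\ell^{-j/2}z^j$, Parseval's formula gives, for $v\geq0$,
\begin{equation}\label{local}
\kappa_\ell\sum_{j\geq0}\frac{\overline{\lambda(\ell^{j+v})}\lambda(\ell^j)}{\ell^j}=\ell^{v/2}\rho(\ell^v).
\end{equation}

\section{Bessel transforms and the summation formula}\label{s3}

For $w\in\Sc$ and $x>0$, define
\begin{equation}\label{bessel}
\B_\fa[w](x)=\frac1{2i\pi}\int_{(1/2)}\widetilde w(s)\mathcal G_\fa(s)x^{s-1}ds,\qquad
\B(\pm x)=\frac{\B_0[w](x)\pm\B_1[w](x)}2.
\end{equation}
Moving the contour to $\Re s=1-A$ shows that
\begin{equation}\label{decay}
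\B(x)\ll_A|x|^{-A}\qquad(x\neq0,\ A\geq\theta).
\end{equation}
Since $|\mathcal G_\fa|=1$ on the critical line, Plancherel's formula gives, for $x_1,x_2>0$,
\begin{equation}\label{unitary}
\int_\R\B(x_1x)\overline{\B(x_2x)}\,dx=\frac{\|w\|_2^2}{\sqrt{x_1x_2}}\,\rho_\infty\Big(\frac{x_1}{x_2}\Big).
\end{equation}

For $u\in\Fp$, let $K_N(u)=p^{-(N-1)/2}\sum_{x_1\cdots x_N=u}e((x_1+\dots+x_N)/p)$. The following is a variant of \cite[Proposition 6.1]{KR}.

\begin{lemma}\label{voronoi}
If $1\leq Y\leq p^{1/2}$ and $0<\epsilon<1/4$, then
\[
E_\lambda(w;X,p,a)=\frac1{\sqrt Y}\sum_{0<|m|\leq Yp^\epsilon}\overline{\lambda(|m|)}\,\B\Big(\frac mY\Big)K_N(am)+O_\epsilon(p^{-1}).
\]
\end{lemma}

\begin{proof}
Put $I(w,\chi)=X^{-1/2}\sum_n\lambda(n)\chi(n)w(n/X)$. By orthogonality,
\begin{equation}\label{chars}
E_\lambda(w;X,p,a)=\frac{\sqrt p}{p-1}\sum_{\chi\neq1}\overline{\chi(a)}I(w,\chi).
\end{equation}
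We apply Mellin inversion, move the contour to $\Re s=-1$ and use \eqref{fe}. This gives
\begin{equation}\label{dual}
I(w,\chi)=\frac{\varepsilon(\chi)^N}{\sqrt Y}\sum_{m\geq1}\overline{\lambda(m)\chi(m)}\,\B_\fa[w]\Big(\frac mY\Big).
\end{equation}
The last sum equals $\sum_{m\neq0}\overline{\lambda(|m|)\chi(m)}\B(m/Y)$. By \eqref{decay}, the terms with $|m|>Yp^\epsilon$ contribute $O(p^{-2})$. For $u\in\Fp$, opening the Gauss sums gives
\[
\frac{\sqrt p}{p-1}\sum_{\chi\neq1}\overline{\chi(u)}\varepsilon(\chi)^N=K_N(u)+O(p^{-3/2}).
\]
Finally $\sum_m|\lambda(|m|)\B(m/Y)|\ll Y^{3/2}$, by \eqref{decay} with $A=3/2$.
\end{proof}

\section{Products of hyper-Kloosterman sums}\label{s4}

We define random variables $\xi_m$ for $m\neq0$. If $N$ is even, they are the traces of independent Haar-distributed matrices in $\mathrm{USp}_N(\C)$. If $N$ is odd, the $\xi_m$ with $m>0$ are the traces of independent Haar-distributed matrices in $\mathrm{SU}_N(\C)$, and $\xi_{-m}=\overline{\xi_m}$. In both cases
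\[
|\xi_m|\leq N,\qquad\Ex\,\xi_m=0,\qquad\Ex\,\xi_m\overline{\xi_{m'}}=\delta_{m=m'},\qquad\overline{\xi_m}=\xi_{(-1)^Nm}.
\]
Similarly $\overline{K_N(u)}=K_N((-1)^Nu)$. By \cite[Theorem 4.1]{KR}, which rests on N.~Katz's monodromy computations \cite{Ka}, we have for $0<|m_j|<p/2$
\begin{equation}\label{katz}
\Av\prod_{j=1}^\nu K_N(am_j)=\Ex\prod_{j=1}^\nu\xi_{m_j}+O_{N,\nu}(p^{-1/2}).
\end{equation}

\begin{lemma}\label{wick}
Fix $\nu\geq2$ and suppose that $M^\nu=o(p)$. Consider finitely many sums
\[
F_j(a)=\sum_{0<|m|\leq M}\beta_j(m)K_N(am),\qquad\|\beta_j\|_2\ll1,\quad\|\beta_j\|_\infty=o(1).
\]
Then $\Av F_j=o(1)$,
\[
\Av F_j\overline{F_{j'}}=\sum_m\beta_j(m)\overline{\beta_{j'}(m)}+o(1),\qquad
\Av F_jF_{j'}=\sum_m\beta_j(m)\beta_{j'}((-1)^Nm)+o(1),
\]
and all joint cumulants of orders $3,\dots,\nu$ of the $F_j$ and $\overline{F_j}$ tend to $0$.
\end{lemma}

\begin{proof}
The conjugates $\overline{F_j}$ are sums of the same kind. Since $\|\beta_j\|_1\ll M^{1/2}$, formula \eqref{katz} shows that the joint moments of order at most $\nu$ differ by $O(M^{\nu/2}p^{-1/2})=o(1)$ from those of the variables $\sum_m\beta_j(m)\xi_m$. Each of these is a sum over $m>0$ of independent centred terms $\beta_j(m)\xi_m+\beta_j(-m)\xi_{-m}$. Cumulants are additive over independent terms. Hence those of order $n\geq3$ are $\ll\max_j\|\beta_j\|_\infty^{n-2}\|\beta_j\|_2^2=o(1)$.
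\end{proof}

\section{Asymptotics of sums related to the covariance}\label{s5}

\begin{proposition}\label{mean}
Let $u,v\geq1$ be coprime. Let $B$ be a smooth function on $\R_+^\ast$ with $B(x)\ll\min(x^{-2\theta},x^{-2})$. As $Y\to+\infty$,
\[
\frac1{Y\log^bY}\sum_{n\geq1}\overline{\lambda(un)}\lambda(vn)B\Big(\frac nY\Big)\longrightarrow C_\lambda\sqrt{uv}\,\rho\Big(\frac uv\Big)\int_0^\infty B(x)\,dx.
\]
If $\lambda=a_f$ with $f$ not self-dual, then $\sum_n\lambda(un)\lambda(vn)B(n/Y)=o(Y)$.
\end{proposition}

\begin{proof}
For compactly supported $B$, both assertions follow from Lemma~\ref{series} by Mellin inversion and a shift of contour past $s=1$. Taking $u=v=1$ and summing over dyadic intervals, we deduce that
\begin{equation}\label{upper}
\sum_{n\leq x}|\lambda(n)|^2\ll x\log^b(2x)\qquad(x\geq1).
\end{equation}
By the Cauchy--Schwarz inequality, the same bound holds for $\sum_{n\leq x}|\lambda(un)\lambda(vn)|$.

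For general $B$ and $0<\epsilon<1$, the terms with $n\leq\epsilon Y$ or $n\geq Y/\epsilon$ therefore contribute $\ll(\epsilon^{1-2\theta}+\epsilon^{1/2})Y\log^bY$. We cut $B$ off smoothly, let $Y\to+\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{The first four mixed moments}\label{s6}

Let $\sigma^2=C_\lambda\|w\|_2^2\log^bY$. For a fixed positive rational $\gamma$, a fixed $c>0$ and large $p$, put
\[
F_{\gamma,c}(a)=\sigma^{-1}E_\lambda(w;X/c,p,\gamma^{-1}a).
\]

\begin{proposition}\label{four}
Let $X$ be admissible. The joint moments of order at most $4$ of the $F_{\gamma,c}$ and their conjugates converge to those of a centred Gaussian family $(G_{\gamma,c})$ with
\begin{equation}\label{cov}
\Ex\,G_{\gamma,c}\overline{G_{\gamma',c'}}=\rho\Big(\frac\gamma{\gamma'}\Big)\rho_\infty\Big(\frac{\gamma c'}{\gamma'c}\Big).
\end{equation}
This family is real if $\lambda$ is real. Otherwise $\Ex\,G_{\gamma,c}G_{\gamma',c'}=0$. If $Y=p^{o(1)}$, the moments of all orders converge.
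\end{proposition}

\begin{proof}
Consider finitely many pairs $(\gamma,c)$. Choose an integer $D\geq1$ such that every $D/\gamma$ is an integer, and replace $a$ by $Da$. By Lemma~\ref{voronoi}, up to $O(p^{-1})$, each $F_{\gamma,c}$ becomes a sum as in Lemma~\ref{wick} with $M\ll Yp^\epsilon$. Its coefficient at $Dm/\gamma$ is
\[
\sigma^{-1}(cY)^{-1/2}\,\overline{\lambda(|m|)}\,\B\Big(\frac m{cY}\Big).
\]
These coefficients are $O(Y^{\theta-1/2})$ by \eqref{decay}, and their $\ell^2$-norm is bounded by Proposition~\ref{mean}. For small $\epsilon$ we have $M^4=o(p)$. If $Y=p^{o(1)}$, we can arrange $M^\nu=o(p)$ for any given $\nu$. By Lemma~\ref{wick}, it remains to compute the covariances.

Write $\gamma/\gamma'=u/v$ in lowest terms. Then $m/\gamma=m'/\gamma'$ means that $(m,m')=(un,vn)$ for some integer $n$. Removing the truncation by \eqref{decay}, we get
\[
\Av F_{\gamma,c}\overline{F_{\gamma',c'}}=\frac1{\sigma^2Y\sqrt{cc'}}\sum_{n\neq0}\overline{\lambda(u|n|)}\lambda(v|n|)\,\B\Big(\frac{un}{cY}\Big)\overline{\B\Big(\frac{vn}{c'Y}\Big)}+o(1).
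\]
We apply Proposition~\ref{mean} to each sign of $n$, and then \eqref{unitary} with $x_1=u/c$ and $x_2=v/c'$. This gives \eqref{cov}.

If $\lambda$ is real, so is $F_{\gamma,c}$. Otherwise $\Av F_{\gamma,c}F_{\gamma',c'}\to0$, by the same computation and the second assertion of Proposition~\ref{mean}.
\end{proof}

\section{From four moments to a Gaussian law}\label{s7}

\subsection{Probabilistic analogy}

Suppose that $-\Delta Z=\Lambda Z$ on a compact manifold. Integration by parts gives $\Lambda\int Zg(Z)=\int|\nabla Z|^2g'(Z)$. If $|\nabla Z|^2$ is close to the constant $\Lambda$, then $\int Zg(Z)$ is close to $\int g'(Z)$, and equality for all $g$ characterises the Gaussian law \cite{Me}. The variance of $|\nabla Z|^2$ involves only moments of order four. We now replace derivatives by finite differences.

\subsection{The criterion}

Fix $k\geq1$ and a random vector $\phi=(\phi_1,\dots,\phi_k)\in\R^k$. Put
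\[
s_j=1-\cos\phi_j,\qquad\Lambda=\sum_j\Ex s_j,\qquad\Gamma_{j,j'}=\Ex\,(e^{i\phi_j}-1)(e^{-i\phi_{j'}}-1),
\]
and assume that $\Lambda>0$.

\begin{proposition}\label{stein}
For each $p$, let $Z$ be a real function on a finite set, and let $T_1,\dots,T_k$ be commuting permutations of that set. For $\mathbf n\in\Z^k$, put $Z_{\mathbf n}=Z\circ T_1^{n_1}\cdots T_k^{n_k}$. Suppose that the joint moments of order at most $4$ of the $Z_{\mathbf n}$ converge to those of the centred Gaussian family with covariance $\Ex\cos((\mathbf n-\mathbf n')\cdot\phi)$. Then
\begin{equation}\label{bound}
\limsup_{p\to+\infty}\dist(Z)\leq\frac1\Lambda\Bigg(2\Var\Big(\sum_js_j\Big)^{1/2}+\Big(\sum_{j,j'}|\Gamma_{j,j'}|^2\Big)^{1/2}+4\sum_j(\Ex s_j)^{3/2}\Bigg).
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be $1$-Lipschitz. By \cite[Lemma 2.4]{CGS}, the equation $g'(x)-xg(x)=h(x)-\Ex h(G)$ has a solution with $|g|\leq2$, $|g'|\leq1$ and $|g''|\leq2$. Put $\Delta_j=Z\circ T_j-Z$, $\Delta_j^-=Z\circ T_j^{-1}-Z$, and
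\[
R=Z+\frac1{2\Lambda}\sum_j(\Delta_j+\Delta_j^-),\qquad V=\frac1{2\Lambda}\sum_j\Delta_j^2.
\]
Composing with $T_j$ shows that $\Av\,\Delta_j^-g(Z)=-\Av\,\Delta_jg(Z+\Delta_j)$. Therefore
\[
\Av\,Zg(Z)=\Av\,Rg(Z)+\frac1{2\Lambda}\sum_j\Av\,\Delta_j\big(g(Z+\Delta_j)-g(Z)\big).
\]
Since $|g(Z+\Delta_j)-g(Z)-\Delta_jg'(Z)|\leq\Delta_j^2$, it follows that
\begin{equation}\label{pre}
\dist(Z)\leq2(\Av R^2)^{1/2}+(\Av(V-1)^2)^{1/2}+\frac1{2\Lambda}\sum_j(\Av\Delta_j^4)^{3/4}.
\end{equation}

The right-hand side involves only moments of order at most $4$. For real coefficients $x_{\mathbf n}$, we have $\Av(\sum x_{\mathbf n}Z_{\mathbf n})^2\to\Ex|\sum x_{\mathbf n}e^{i\mathbf n\cdot\phi}|^2$. In particular,
\[
\Av R^2\to\Ex\Big(1-\frac1\Lambda\sum_js_j\Big)^2=\frac1{\Lambda^2}\Var\Big(\sum_js_j\Big),\qquad\Av\Delta_j\Delta_{j'}\to\Re\,\Gamma_{j,j'}.
\]
As $\Gamma_{j,j}=2\Ex s_j$, we have $\Av V\to1$. The formula for Gaussian fourth moments gives
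\[
\Av(V-1)^2\to\frac1{2\Lambda^2}\sum_{j,j'}(\Re\,\Gamma_{j,j'})^2,\qquad\Av\Delta_j^4\to12(\Ex s_j)^2.
\]
We insert these limits in \eqref{pre} and use $12^{3/4}<8$.
\end{proof}

\section{Proof of the convergence in law for cusp forms}\label{s8}

We prove Theorem~\ref{thA}. Here $\lambda=a_f$, and $G$ denotes the real or complex Gaussian of that theorem. For the moment $y$ is a fixed integer and $p>y$. For $r\in\mathcal D(y)$, put
\[
Z_r=\sigma^{-1}\kappa_r^{-1/2}E_{a_{f,r}}(w;X,p,\ast).
\]

\subsection{The covariance}

\begin{lemma}\label{cube}
The joint moments of order at most $4$ of the $Z_r$ and their conjugates converge to those of a centred Gaussian family $(G_r)$ with
\begin{equation}\label{cubecov}
\Ex\,G_r\overline{G_{r'}}=\prod_{\ell\mid rr',\ \ell\nmid(r,r')}\kappa_\ell^{1/2}.
\end{equation}
This family is real if $f$ is self-dual. Otherwise $\Ex\,G_rG_{r'}=0$.
\end{lemma}

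\begin{proof}
Define finitely many coefficients $\pi_r(d)$ by
\[
\prod_{\ell\mid r}\Pi_\ell(z_\ell)=\sum_d\pi_r(d)\prod_{\ell^v\|d}z_\ell^{v}.
\]
Then $a_{f,r}$ is the Dirichlet convolution of $a_f$ with $d\mapsto\sqrt d\,\pi_r(d)$. Consequently
\[
Z_r=\kappa_r^{-1/2}\sum_d\pi_r(d)F_{d,d}.
\]
Proposition~\ref{four} gives everything except the value of the covariance. Since $\rho_\infty(1)=1$, formula \eqref{cov} shows that this value is
\[
(\kappa_r\kappa_{r'})^{-1/2}\ \Ex\Big(\prod_{\ell\mid r}\Pi_\ell(e^{i\vartheta_\ell})\prod_{\ell\mid r'}\overline{\Pi_\ell(e^{i\vartheta_\ell})}\Big).
\]
By \eqref{density}, $\Ex|\Pi_\ell(e^{i\vartheta_\ell})|^2=\kappa_\ell$. Also $\Ex\,\Pi_\ell(e^{i\vartheta_\ell})=\kappa_\ell$, because $1/\Pi_\ell$ is holomorphic on the closed unit disc and equals $1$ at the origin. The expectation above is thus $\prod_{\ell\mid rr'}\kappa_\ell$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thA}}

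Put $\eta_\ell=1-\kappa_\ell^{1/2}$. The bound $\lambda(n)\ll n^\theta$ shows that $\eta_\ell\to0$. Since $\sum|a_f(n)|^2/n$ diverges, $\prod\kappa_\ell=0$, and so $\sum\eta_\ell=+\infty$.

For $\ell\leq y$, take independent $\phi_\ell\in\{0,\pi\}$ with $\Ex\cos\phi_\ell=\kappa_\ell^{1/2}$. In the notation of Section~\ref{s7},
\[
\Lambda=\sum_{\ell\leq y}\eta_\ell,\qquad\Var s_\ell\leq2\eta_\ell,\qquad\Gamma_{\ell,\ell}=2\eta_\ell,\qquad\Gamma_{\ell,\ell'}=\eta_\ell\eta_{\ell'}\quad(\ell\neq\ell').
\]
The right-hand side of \eqref{bound} is therefore
\begin{equation}\label{small}
\ll\Lambda^{-1/2}+\Lambda^{-1}\sum_{\ell\leq y}\eta_\ell^{3/2},
\end{equation}
which tends to $0$ as $y\to+\infty$.

Let $T_\ell$ be the involution of $\mathcal D(y)$ which divides $r$ by $\ell$ if $\ell\mid r$, and multiplies it by $\ell$ otherwise. If $r'$ is the image of $r$ under $\prod T_\ell^{n_\ell}$, then \eqref{cubecov} equals $\Ex\cos(\mathbf n\cdot\phi)$, whatever $r$ is.

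Fix $z\in\C$, and put
\[
v=\Ex(\Re(zG))^2,\qquad\varphi(z)=e^{-v/2},\qquad\varphi_r(z)=\Av\,e^{i\Re(zZ_r)}.
\]
If $v=0$, then $\varphi_r(z)=\varphi(z)=1$. If $v>0$, consider the two functions
\[
(r,a)\mapsto\frac{\Re(zZ_r(a))}{\sqrt v},\qquad(r,a,a')\mapsto\frac{\Re(zZ_r(a))-\Re(zZ_r(a'))}{\sqrt{2v}}
\]
on $\mathcal D(y)\times\Fp$ and on $\mathcal D(y)\times(\Fp)^2$. Let $T_\ell$ act on the first coordinate. By Lemma~\ref{cube}, the moment hypothesis of Proposition~\ref{stein} holds for both functions with $r$ fixed, hence also on average over $r$.

The characteristic functions of these two variables, at $\sqrt v$ and at $\sqrt{2v}$, are the averages over $r$ of $\varphi_r(z)$ and of $|\varphi_r(z)|^2$. By \eqref{small}, these tend to $\varphi(z)$ and $\varphi(z)^2$ when first $p$ and then $y$ tend to infinity. Expanding the square, we obtain
\[
\lim_{y\to+\infty}\limsup_{p\to+\infty}\frac1{|\mathcal D(y)|}\sum_{r\in\mathcal D(y)}|\varphi_r(z)-\varphi(z)|^2=0.
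\]
By Fatou's lemma and dominated convergence, the same holds with the summand replaced by
\[
J(p,r)=\int_\C|\varphi_r(z)-\varphi(z)|^2e^{-|z|^2}d^2z.
\]

Hence, if $y(p)\to+\infty$ slowly enough, the average $J(p)$ of $J(p,r)$ over $\mathcal D(y(p))$ tends to $0$. Let $\mathcal R_p$ be the set of $r$ with $J(p,r)\leq J(p)^{1/2}$. By Markov's inequality, it contains a proportion $1-o(1)$ of $\mathcal D(y(p))$.

Let $r_p\in\mathcal R_p$. Every subsequence of primes has a further subsequence along which $\varphi_{r_p}\to\varphi$ almost everywhere. L\'evy's continuity theorem, which remains valid under almost everywhere convergence, shows that $Z_{r_p}$ converges in law to $G$. \qed

\section{The case of the multiple divisor functions}\label{s9}

In this section $\lambda=d_N$.

\subsection{Proof of Theorem~\ref{thB}}\label{s91}

Here implied constants depend at most on $w$. Since $\limsup\dist(Z_N(w))\leq2$, we may assume that $N$ is large in terms of $w$. Put
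\[
Q=(N\log N)^{2/3},\qquad k=\Big\lfloor\frac{\pi(2Q)-\pi(Q)}4\Big\rfloor,
\]
so that
\[
k\asymp\frac{N^{2/3}}{(\log N)^{1/3}}\asymp\frac N{\sqrt Q}.
\]
Group the first $4k$ primes of $]Q,2Q]$ into $2k$ pairs of consecutive primes. The logarithms of their ratios have sum at most $\log2$. We can therefore select $k$ pairs $\ell_j<\ell_j'$ such that $\gamma_j=\ell_j'/\ell_j$ satisfies $\log\gamma_j\leq1/k$.

We take $Z=Z_N(w)=F_{1,1}$ and $T_j(a)=\gamma_j^{-1}a$ on $\Fp$. Then $Z_{\mathbf n}=F_{\gamma,1}$ with $\gamma=\prod\gamma_j^{n_j}$. By Proposition~\ref{four}, the hypothesis of Proposition~\ref{stein} holds with
\[
\phi_j=\psi_j+\tau\log\gamma_j,\qquad\psi_j=\vartheta_{\ell_j'}-\vartheta_{\ell_j}.
\]

For $Q<\ell\leq2Q$, the density \eqref{density} is proportional to $e^{-H(t)}$, where
\[
H(t)=N\log\Big(1+\frac{4\ell^{-1/2}\sin^2(t/2)}{(1-\ell^{-1/2})^2}\Big)\asymp\frac{Nt^2}{\sqrt\ell}\asymp kt^2\qquad(|t|\leq\pi).
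\]
Hence $\Ex\vartheta_\ell^2\asymp k^{-1}$ and $\Ex\vartheta_\ell^4\ll k^{-2}$. The $\psi_j$ are independent and symmetric, and they satisfy
\[
\Ex(1-\cos\psi_j)\asymp k^{-1},\qquad\Ex\psi_j^4\ll k^{-2}.
\]
Moreover
\[
|s_j-(1-\cos\psi_j)|\leq\frac{|\psi_j\tau|}k+\frac{\tau^2}{k^2},
\]
and the right-hand side has $L^2$-norm $O(k^{-3/2})$. It follows that $\Ex s_j\asymp k^{-1}$, that $\Lambda\asymp1$, and that
\[
\Var\Big(\sum_js_j\Big)^{1/2}\ll(k\cdot k^{-2})^{1/2}+k\cdot k^{-3/2}\ll k^{-1/2}.
\]

Next, $\Gamma_{j,j}\ll k^{-1}$. For $j\neq j'$, the bound $|e^{i\phi_j}-e^{i\psi_j}|\leq|\tau|/k$ and independence give
\[
\Gamma_{j,j'}=\Ex(1-\cos\psi_j)\,\Ex(1-\cos\psi_{j'})+O(k^{-3/2})\ll k^{-3/2}.
\]
Thus $\sum|\Gamma_{j,j'}|^2\ll k^{-1}$. Finally $\sum(\Ex s_j)^{3/2}\ll k^{-1/2}$. The right-hand side of \eqref{bound} is therefore $\ll k^{-1/2}\asymp N^{-1/3}(\log N)^{1/6}$. \qed

\subsection{The sharp cut-off}

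We use the following special case of \cite[Theorem 1]{Sz}. Under GRH, if $|t|,|t'|\leq p^{2N}$ and $|t-t'|\geq10$, then
\begin{equation}\label{szabo}
\frac1p\sum_{\chi\neq1}|L(\tfrac12+it,\chi)L(\tfrac12+it',\chi)|^N\ll_{\epsilon}(\log p)^{N^2/2+\epsilon}.
\end{equation}
We also use the Lindel\"of bound $L(s,\chi)\ll_\epsilon(p|s|)^\epsilon$ for $\Re s\geq1/2$, which follows from GRH. For any weight $w$, formula \eqref{chars} gives
\[
\mathsf N(w)^2:=\Av\,E_{d_N}(w;X,p,a)^2=\frac p{(p-1)^2}\sum_{\chi\neq1}|I(w,\chi)|^2.
\]
The map $w\mapsto\mathsf N(w)$ is a seminorm.

\begin{proposition}\label{sharp}
Under the hypotheses of Theorem~\ref{thC}, for every $w\in\Sc$,
\[
\frac{\mathsf N(\one-w)}{(C_N\log^bY)^{1/2}}\longrightarrow\|\one-w\|_2.
\]
\end{proposition}

\begin{proof}
For $U\geq1$, define
\[
w_U(x)=\frac U{2\sqrt\pi}\int_{\log x}^\infty e^{-U^2t^2/4}dt,\qquad\omega_U(x)=w_U(x)-w_1(Ux).
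\]
Then $\omega_U\in\Sc$, $\omega_U\to\one$ in $L^2$ as $U\to+\infty$, and
\[
\widetilde{\omega_U}(s)=\frac{e^{s^2/U^2}-U^{-s}e^{s^2}}s.
\]
Let $U_1$ be the largest power of $2$ not exceeding $p^{1/(4N)}$.

\smallskip\noindent\emph{Step 1: intermediate frequencies.}
We show that, for $1\leq U\leq U_1$,
\begin{equation}\label{middle}
\mathsf N(\omega_{2U}-\omega_U)^2\ll U^{-1}(\log2U)^{b+1}\log^bY.
\end{equation}
Let $W=\B_\fa[\omega_{2U}-\omega_U]$. We first claim that, for $x>0$ and $A\geq1$,
\begin{equation}\label{W}
W(x)\ll U^{-1/2}\min(x^{-1/4},x^{-1/2}),\qquad W(x)\ll_Ax^{-1/2}(U^N/x)^A.
\end{equation}
The Mellin transform of $\omega_{2U}-\omega_U$ is $U^{-1}h_1(s/U)+U^{-s}h_2(s)$, where
\[
h_1(s)=\frac{e^{s^2/4}-e^{s^2}}s,\qquad h_2(s)=\frac{(1-2^{-s})e^{s^2}}s.
\]
These functions are entire, and they and their derivatives decay rapidly in vertical strips. The function $\mathcal G_\fa$ is holomorphic for $\Re s<1$. On each fixed vertical line there, it is $\ll(1+|\Im s|)^{N(1/2-\Re s)}$.

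We estimate \eqref{bessel} by absolute values on the lines $\Re s=3/4$, $1/2$ and $1/2-A$. This proves \eqref{W}, except for the bound $(Ux)^{-1/2}$ for the term with $h_1$. For that term, write $\mathcal G_\fa(1/2+it)=e^{i\Theta(t)}$. Stirling's formula gives $\Theta''(t)=-N/t+O(t^{-2})$ for $|t|\geq1$. By the second derivative test, uniformly in $x$,
\[
\int_0^te^{i\Theta(t')}x^{it'}dt'\ll(1+|t|)^{1/2}.
\]
An integration by parts bounds the term in question by a constant times
\[
x^{-1/2}\int_\R U^{-2}\Big|h_1'\Big(\frac{1/2+it}U\Big)\Big|(1+|t|)^{1/2}dt\ll(Ux)^{-1/2}.
\]
This proves \eqref{W}.

Now use \eqref{dual}. Since $YU^N\leq p^{1/2}$, the terms with $m\geq p$ contribute $O(p^{-1})$. For each parity we extend the mean square to all characters, by positivity. Orthogonality then gives
\[
\mathsf N(\omega_{2U}-\omega_U)^2\ll\frac1p+\max_\fa\frac1Y\sum_{m\geq1}d_N(m)^2\Big|W\Big(\frac mY\Big)\Big|^2.
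\]
We use the first bound of \eqref{W} for $m\leq YU^{N+1}$, and the second with $A=1$ for larger $m$. Together with \eqref{upper}, this gives \eqref{middle}.

\smallskip\noindent\emph{Step 2: high frequencies.}
We apply Perron's formula with height $X^2$, and move the contour to the critical line using the Lindel\"of bound. With $s=1/2+it$, this gives
\[
I(\one-\omega_{U_1},\chi)=\frac1{2\pi}\int_{-X^2}^{X^2}L(s,\chi)^NX^{it}\,\frac{1-e^{s^2/U_1^2}+U_1^{-s}e^{s^2}}s\,dt+O(1).
\]
The numerator of the fraction is bounded, and it is $O(U_1^{-1/2})$ for $|t|\leq U_1^{1/2}$. Hence
\[
I(\one-\omega_{U_1},\chi)\ll1+\int_{U_1^{1/2}\leq|t|\leq X^2}|L(\tfrac12+it,\chi)|^N\frac{dt}{|t|}.
\]
We square this and average over $\chi$. In the resulting double integral, the region $|t-t'|<10$ contributes $O(p^\epsilon U_1^{-1/2})$ by the Lindel\"of bound. In the rest we use \eqref{szabo}. Thus
\begin{equation}\label{high}
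\mathsf N(\one-\omega_{U_1})^2\ll(\log p)^{N^2/2+2+\epsilon}=o(\log^bY)
\end{equation}
for small $\epsilon$, because $\beta b>N^2/2+2$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $U_0$ be a fixed power of $2$. We sum the square roots of \eqref{middle} over the powers of $2$ in $[U_0,U_1[$ and use \eqref{high}. This gives
\[
\limsup_{p\to+\infty}\frac{\mathsf N(\one-\omega_{U_0})}{(\log Y)^{b/2}}\ll U_0^{-1/3}.
\]
On the other hand, $\mathsf N(\omega_{U_0}-w)/(C_N\log^bY)^{1/2}\to\|\omega_{U_0}-w\|_2$ by Proposition~\ref{four}. We apply the triangle inequality and let $U_0\to+\infty$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thC}}

Let $w\in\Sc$ with $\|w\|_2=1$. By Proposition~\ref{sharp},
\[
\limsup_{p\to+\infty}\dist(Z_N(\one))\leq\|\one-w\|_2+\limsup_{p\to+\infty}\dist(Z_N(w)).
\]
The first term on the right can be made arbitrarily small.

If $Y=p^{o(1)}$, all moments of $Z_N(w)$ converge to the Gaussian ones by Proposition~\ref{four}, as in \cite{KR}. Hence $\dist(Z_N(w))\to0$, which proves the first assertion.

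In general, let $C(w)$ be the implied constant in Theorem~\ref{thB}. The second assertion holds with
\[
\epsilon_N=\inf_{w\in\Sc,\ \|w\|_2=1}\Big(\|\one-w\|_2+C(w)\frac{(\log N)^{1/6}}{N^{1/3}}\Big),
\]
which tends to $0$ as $N\to+\infty$. \qed

\appendix
\section{A generating series of Rankin--Selberg type}\label{sA}

\begin{lemma}\label{series}
Let $u,v\geq1$ be coprime and let $\lambda'\in\{\lambda,\overline\lambda\}$. The series
\[
D(s)=\sum_{n\geq1}\lambda'(un)\lambda(vn)n^{-s}
\]
continues meromorphically to $\Re s>1/2+\theta$, with polynomial growth and no pole except possibly at $s=1$.
\begin{itemize}
\item If $\lambda'=\overline\lambda$, then $(s-1)^{b+1}D(s)\to b!\,C_\lambda\sqrt{uv}\,\rho(u/v)$ as $s\to1$. Moreover $C_\lambda>0$.
\item If $\lambda'=\lambda=a_f$ and $f$ is not self-dual, there is no pole.
\end{itemize}
\end{lemma}

\begin{proof}
The series is an Euler product $\prod_\ell D_\ell(s)$, and each factor converges absolutely for $\Re s>2\theta$. For $d_N$, we have $D_\ell(s)=1+N^2\ell^{-s}+O(\ell^{-2\Re s})$ when $\ell\nmid uv$. Hence $D(s)/\zeta(s)^{N^2}$ is an absolutely convergent product in the required half-plane.

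Now let $\lambda=a_f$, and let $f'\in\{f,f^\ast\}$ have coefficients $\lambda'$. Write $A(n)\geq0$ for the coefficients of $L(f\times f^\ast,s)$. By a theorem of Y.~Jiang \cite[Theorem 1.3]{Ji}, since $1/2+\theta>1-1/(N^2+1)$, the numbers
\[
e_\ell=\sum_{j\geq2}A(\ell^j)\ell^{-j(1/2+\theta)}
\]
have a finite sum. Moreover $A(n)$ bounds both $|a_f(n)|^2$ and the modulus of the $n$-th coefficient of $1/L(f'\times f,s)$; see \cite[\S3]{Ji}. For $\ell\nmid uv$ and $\Re s\geq1/2+\theta$, the terms in $\ell^{-s}$ cancel, and we get
\[
\frac{D_\ell(s)}{L_\ell(f'\times f,s)}=1+O\big(e_\ell+|a_f(\ell)|^4\ell^{-1-2\theta}\big).
\]
The last term is at most $N^2A(\ell)\ell^{-1-2(\theta-\theta_0)}$, so it is also summable. Thus $D(s)/L(f'\times f,s)$ is an absolutely convergent product, bounded in the half-plane. The Rankin--Selberg $L$-function has polynomial growth there. It has a simple pole at $s=1$ if $f'=f^\ast$, and no other pole in this region.

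It remains to find the leading coefficient when $\lambda'=\overline\lambda$. For $u=v=1$ it is $b!\,C_\lambda$ by definition. It is positive because every factor of the convergent product is positive at $s=1$. Passing to general $u$ and $v$ multiplies it by $\prod_{\ell\mid uv}\kappa_\ell D_\ell(1)$. By \eqref{local} and its complex conjugate, this product equals $\sqrt{uv}\,\rho(u/v)$.
\end{proof}

\end{document}
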